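\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dxp}{\frac{\mathrm{d}\xi}{\mathrm{d}p}}

\begin{document}

\title{Photoacoustic inversion in a hyperbolic cavity by the Fourier integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

A short proof is given of Palamodov's inversion formulae for spherical means
with centers on a compact regular oscillatory set in $\R^{n}$. Polar
coordinates about the midpoint of two points of the cavity reduce the
formulae to Fourier inversion and a partial fraction expansion. The
computation is the same for even and odd $n$ and involves absolutely
convergent integrals only. Exactness of time reversal in every dimension is
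obtained as a corollary.

\section{Introduction}

In photoacoustic tomography a source has to be found from its integrals over
spheres whose centers run through a hypersurface $\Z$ of detectors. Palamodov
\cite{P} discovered that an exact filtered back projection formula exists for
algebraic hypersurfaces $\Z$ of arbitrarily high degree, provided they are
oscillatory. He deduced this from his general inversion theorem for
Funk--Radon transforms \cite{Pa}, by studying a singular kernel separately on
and off the diagonal.

We give a direct proof. For two points $x,y$ with midpoint $s$,
\begin{equation}
|x-\xi|^{2}-|y-\xi|^{2}=2\langle y-x,\xi-s\rangle. \label{mid}
\end{equation}
If $\tau$ is the frequency dual to the squared radius, the phase in the
reconstruction therefore depends on $\tau$ and $\xi\in\Z$ only through the
vector $\eta=\tau(\xi-s)$. For oscillatory $\Z$ this substitution turns the
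measure of the back projection into a multiple of $\dd\eta$, and the Fourier
inversion formula finishes the proof.

The necessary geometry is established in \S 2. The theorem is stated and
compared with earlier work in \S 3, applied to time reversal in \S 4, and
proved in \S 5. The proof rests on \S 2 and on textbook analysis; no result of
\cite{P} or \cite{Pa} is used.

\section{Oscillatory sets}

Throughout, $n\geq2$ and $p$ is a real polynomial in $\R^{n}$ of degree $m>0$
with zero set $\Z$. The set $\Z$ is \textit{regular} if $\nabla p\neq0$ on
$\Z$.

\textbf{Definition} \cite{P}. A point $a\notin\Z$ is \textit{hyperbolic} if
the polynomial $t\mapsto p(a+t\eta)$ has $m$ distinct real zeros for almost
all $\eta\in\R^{n}$. When such a point exists, $\Z$ is \textit{oscillatory}.
A \textit{hyperbolic cavity} is a connected component of the set of
hyperbolic points.

The following facts belong to the classical theory of hyperbolic polynomials;
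see \cite{Ga} and \cite[Theorem 1]{P}. A proof is included for completeness.

\begin{theorem}
\label{G}Let $\Z$ be compact, regular and oscillatory, with a hyperbolic
cavity $\Hc$. Then $\Hc$ is open and convex, and $\Z$ has a continuous unit
normal $\nu$ such that for every $s\in\Hc$\newline
(i) $\langle\xi-s,\nu(\xi)\rangle>0$ for all $\xi\in\Z$;\newline
(ii) every ray from $s$ meets $\Z$ in exactly $m/2$ points.
\end{theorem}

\textbf{Proof.} Suppose that $\langle\xi-a,\nabla p(\xi)\rangle=0$ for some
$a\in\Hc$, $\xi\in\Z$. Since $p(a)\neq0$, we have
$p(\xi+w(\xi-a))=cw^{k}+O(w^{k+1})$ with $c\neq0$ and $k\geq2$. Choose
$v\in\R^{n}$ with $\langle v,\nabla p(\xi)\rangle=c$ and put
$\eta_{\delta}=\xi-a+\delta^{k}v$. By Taylor's formula
\[
\delta^{-k}p\bigl(a+(1+\delta w)\eta_{\delta}\bigr)\rightarrow c\,(w^{k}+1),
\qquad\delta\rightarrow0+,
\]
locally uniformly in $w\in\mathbb{C}$. The limit vanishes at the nonreal point
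$e^{i\pi/k}$. By Hurwitz's theorem $p(a+t\eta)$ has a nonreal zero $t$ for
$\eta=\eta_{\delta}$ with $\delta$ small, and hence for all $\eta$ near this
$\eta_{\delta}$. This contradicts the hyperbolicity of $a$.

Thus $\langle\xi-a,\nabla p(\xi)\rangle\neq0$, and its sign does not depend on
the point $a$ of the connected set $\Hc$. Take $\nu=\pm\nabla p/|\nabla p|$
with this sign, and let $C$ be the set of all $s\in\R^{n}$ that satisfy (i).
This set contains $\Hc$ and is convex, open and disjoint from $\Z$. For
$s\in C$ and $\eta\neq0$, all real zeros of $p(s+t\eta)$ are simple by (i).
By the implicit function theorem and the compactness of $\Z$, the number of
positive zeros is locally constant on the connected set
$C\times(\R^{n}\setminus0)$, so it is constant. Taking $s\in\Hc$ and a generic
pair $\pm\eta$, we see that it equals $m/2$. Hence every point of $C$ is
hyperbolic, and $C=\Hc$. $\blacktriangleright$

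In particular $\Hc$ is bounded, $\Z$ consists of $m/2$ nested ovals around
$\Hc$, and $\nu$ is the exterior normal of each oval. With this outward
orientation the Leray form of $\Z$ is the signed measure
\[
\dxp=\frac{\dd S}{\langle\nu,\nabla p\rangle},
\]
where $\dd S$ is the area element. For $a\in\Hc$ we shall also use the
polynomial $q_{a}(x)=\langle x-a,\nabla p(x)\rangle-mp(x)$ of \cite[\S 6]{P}.
Its degree is less than $m$ by Euler's identity, and on $\Z$
\begin{equation}
q_{a}\dxp=\langle\xi-a,\nu\rangle\,\dd S>0. \label{pos}
\end{equation}

\section{Photoacoustic inversion}

Put $\mathrm{j}=2\pi i$ and
\[
\mathrm{R}f(r,\xi)=\int_{|y-\xi|=r}f(y)\,\dd S,\qquad r>0,\ \xi\in\Z.
\]

\begin{theorem}[Palamodov]
\label{main}Let $\Z$ and $\Hc$ be as in Theorem \ref{G}, and let $f$ have its
support in $\Hc$. Then, for $x\in\Hc$,
\begin{equation}
f(x)=-\frac{p(x)}{\mathrm{j}^{n-1}}\int_{\Z}\left(\frac{1}{r}
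\frac{\partial}{\partial r}\right)^{n-1}\left.\frac{\mathrm{R}f(r,\xi)}{r}
\right\vert_{r=|x-\xi|}\dxp \label{odd}
\end{equation}
if $n$ is odd, and
\begin{equation}
f(x)=\frac{2p(x)}{\mathrm{j}^{n}}\int_{\Z}\mathrm{p.v.}\!\int_{0}^{\infty}
\frac{\dd r^{2}}{|x-\xi|^{2}-r^{2}}\left(\frac{1}{r}\frac{\partial}
{\partial r}\right)^{n-1}\frac{\mathrm{R}f(r,\xi)}{r}\,\dxp \label{even}
\end{equation}
if $n$ is even. The equations hold pointwise for smooth $f$, and in
$\mathcal{D}^{\prime}(\Hc)$ for any distribution $f$. For $f\in L_{2}$ the
integrals converge in mean on compact subsets of $\Hc$.
\end{theorem}

Both formulae come from one identity. Set
$\mathrm{M}f(\lambda,\xi)=\mathrm{R}f(r,\xi)/2r$ for $\lambda=r^{2}>0$, and
$\mathrm{M}f=0$ for $\lambda\leq0$. The Fourier transform of these data with
respect to $\lambda$ is
\[
\tilde{f}(\tau,\xi)=\int_{\R}e^{-i\tau\lambda}\mathrm{M}f(\lambda,\xi)\,
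\dd\lambda=\int e^{-i\tau|y-\xi|^{2}}f(y)\,\dd y.
\]
If $f\in C_{0}^{\infty}(\Hc)$, then $\mathrm{M}f$ is smooth with compact
support in $(0,\infty)\times\Z$. Hence $\tilde{f}$ decreases rapidly in
$\tau$, uniformly in $\xi$.

\begin{theorem}
\label{Par}For any polynomial $q$ of degree $<m$ and any
$f,g\in C_{0}^{\infty}(\Hc)$,
\begin{equation}
\int_{\Z}\int_{\R}\tilde{f}\,\overline{\tilde{g}}\,|\tau|^{n-1}\dd\tau\;
q\dxp=-\pi^{n}\int_{\Hc}f\,\overline{g}\,\frac{q}{p}\,\dd x. \label{par}
\end{equation}
\end{theorem}

Theorems \ref{main} and \ref{Par} are proved in \S 5.

Inversion formulae for centers on a sphere were found by Finch, Patch and
Rakesh \cite{FPR}, Xu and Wang \cite{XW}, Finch, Haltmeier and Rakesh
\cite{FHR} and Kunyansky \cite{K}; Rubin \cite{Ru} simplified the odd
dimensional case. Ellipsoids were treated by Natterer \cite{Na}, Palamodov
\cite{Pa} and Haltmeier \cite{Ha}. Theorem \ref{main} is Theorem 2 of
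\cite{P} (see also the monograph \cite{Pb}), and weights $q$ of degree
$\leq m-2$ are discussed in \cite[\S 4]{P}.

The only earlier proof for general oscillatory sets that we know is the one in
\cite{P}. Together with \cite[Theorem 3.1]{Pa}, on which it depends, it
requires an $L_{2}$-continuity theorem for the reconstruction operator, the
vanishing of a singular integral off the diagonal, and an asymptotic
computation on the diagonal. The last two are carried out separately for even
and odd $n$. None of these steps is needed here.

Several ingredients of our argument are borrowed. The midpoint and the sum over
the zeros of $p$ on a line occur in the off-diagonal computation of
\cite[\S 5]{P}; such sums underlie Arnold's extension of Newton's theorem
\cite{Ar}. Nguyen \cite{Ng}, in the spirit of Beylkin \cite{Be}, wrote the
filter as the multiplier $|\tau|^{n-1}$ and substituted $\eta=2\tau(\xi-x)$.
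This leaves a term $\tau|x-y|^{2}$ in the phase, and gives inversion on an
ellipsoid up to a smoothing operator. The function $W$ in \S 5 is Wigner's
\cite{Wi}. Our contribution is to make the substitution at the midpoint and
inside the form (\ref{par}), where it is exact and needs no regularization.

\textbf{Remark.} In the arXiv version of \cite{P}, formula (\ref{even}) is
printed with the opposite sign. This is a misprint: the value
$D_{n}=-1/(2p)$ found there, inserted in \cite[Theorem 3.1]{Pa}, gives the
sign above.

\section{Time reversal}

Let $u$ solve the wave equation $u_{tt}=\Delta u$ with $u(0,\cdot)=0$,
$u_{t}(0,\cdot)=f$, and let $\mathrm{E}f$ be its restriction to
$(0,\infty)\times\Z$. Retransmission from $\Z$ is the transpose
$\mathrm{E}^{\ast}$ of $\mathrm{E}$ with respect to the measure
$\dd t\,\dd\xi/\dd p$. Put $\mathrm{F}=-\partial_{t}\,(2/t)\,\partial_{t}$.
The next statement is derived in \cite[\S 4]{P} for odd $n$ and for $n=2$. It
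is not used in \S 5.

\begin{corollary}
For every $n\geq2$ and $f\in C_{0}^{\infty}(\Hc)$ we have
$f=-2p\,\mathrm{E}^{\ast}\mathrm{FE}f$ in $\Hc$.
\end{corollary}

\textbf{Proof.} For $t>0$ the forward propagator equals
$c\chi_{+}^{(1-n)/2}(t^{2}-|x|^{2})$, where $c=\pi^{(1-n)/2}/2$ and
$\chi_{+}^{\alpha}(\lambda)=\lambda_{+}^{\alpha}/\Gamma(\alpha+1)$ is continued
analytically in $\alpha$ \cite[\S 6.2]{Ho}. Hence
$\mathrm{E}f(t,\xi)=U_{f}(t^{2},\xi)$, where
$U_{f}=c\chi_{+}^{(1-n)/2}\ast\mathrm{M}f$ is a convolution in $\lambda$. The
function $U_{f}$ vanishes for negative and for small positive $\lambda$, and
$\partial_{\lambda}^{k}U_{f}=O(\lambda^{(1-n)/2-k})$ at infinity. The Fourier
transform of $\partial_{\lambda}U_{f}$ is $c\,(i\tau+0)^{(n-1)/2}\tilde{f}$.
For $g\in C_{0}^{\infty}(\Hc)$, integration by parts and Plancherel's theorem
give
\[
\int_{0}^{\infty}\mathrm{FE}f\;\overline{\mathrm{E}g}\,\dd t
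=4\int_{\R}\partial_{\lambda}U_{f}\,\overline{\partial_{\lambda}U_{g}}\,
\dd\lambda=\frac{1}{2\pi^{n}}\int_{\R}\tilde{f}\,\overline{\tilde{g}}\,
|\tau|^{n-1}\dd\tau.
\]
Integrate against $\dd\xi/\dd p$ and apply (\ref{par}) with $q=1$.
$\blacktriangleright$

\section{Proof of the inversion formulae}

\begin{lemma}
\label{L}If $s\in\Hc$, $\deg q<m$ and $h$ is a Schwartz function in $\R^{n}$,
then
\[
\int_{\Z}\int_{\R}h\bigl(\tau(\xi-s)\bigr)\,|\tau|^{n-1}\dd\tau\;q\dxp
=-\frac{q(s)}{p(s)}\int_{\R^{n}}h(\eta)\,\dd\eta.
\]
\end{lemma}

\textbf{Proof.} By Theorem \ref{G}(i), the Jacobian of the map
$(\tau,\xi)\mapsto\eta=\tau(\xi-s)$ with respect to $\dd\tau\,\dd S$ has
modulus $|\tau|^{n-1}\langle\xi-s,\nu\rangle$, which is positive for
$\tau\neq0$. So, locally,
\[
|\tau|^{n-1}\dd\tau\,\dxp=\frac{\dd\eta}{\langle\xi-s,\nabla p(\xi)\rangle}.
\]
For $\eta\neq0$ put $P(t)=p(s+t\eta)$ and $Q(t)=q(s+t\eta)$. By Theorem
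\ref{G}(ii), $P$ has $m$ distinct real zeros $t_{k}\neq0$. The preimages of
$\eta$ are the points $(\tau,\xi)=(1/t_{k},\,s+t_{k}\eta)$, and at these points
$\langle\xi-s,\nabla p(\xi)\rangle=t_{k}P^{\prime}(t_{k})$. The left-hand side
is therefore
\[
\int_{\R^{n}}h(\eta)\sum_{k=1}^{m}\frac{Q(t_{k})}{t_{k}P^{\prime}(t_{k})}\,
\dd\eta.
\]
The sum equals $-q(s)/p(s)$, as one sees by setting $t=0$ in the partial
fraction expansion
$Q(t)/P(t)=\sum_{k}Q(t_{k})/\bigl(P^{\prime}(t_{k})(t-t_{k})\bigr)$.
$\blacktriangleright$

\medskip

\textbf{Proof of Theorem \ref{Par}.} Put
\[
W(s,\eta)=\int_{\R^{n}}f(s+z/2)\,\overline{g(s-z/2)}\,
e^{2i\langle z,\eta\rangle}\dd z.
\]
This is a Schwartz function of $(s,\eta)$, and by Fourier inversion
$\int W(s,\eta)\,\dd\eta=\pi^{n}f(s)\overline{g(s)}$. It vanishes unless $s$
lies in the compact set
$K=\frac{1}{2}(\operatorname{supp}f+\operatorname{supp}g)$, which is contained
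in $\Hc$ by convexity. The substitution $y=s+z/2$, $x=s-z/2$ and (\ref{mid})
give
\[
\tilde{f}\,\overline{\tilde{g}}\,(\tau,\xi)=\iint f(y)\overline{g(x)}\,
e^{i\tau(|x-\xi|^{2}-|y-\xi|^{2})}\dd x\,\dd y
=\int_{K}W\bigl(s,\tau(\xi-s)\bigr)\,\dd s.
\]
Since $K$ is at a positive distance from $\Z$, the last integrand decreases
rapidly in $\tau$, uniformly in $s$ and $\xi$. By Fubini's theorem and Lemma
\ref{L}, the left-hand side of (\ref{par}) equals
\[
-\int_{K}\frac{q(s)}{p(s)}\int_{\R^{n}}W(s,\eta)\,\dd\eta\,\dd s
=-\pi^{n}\int_{\Hc}f\,\overline{g}\,\frac{q}{p}\,\dd s.\quad
\blacktriangleright
\]

\medskip

\textbf{Proof of Theorem \ref{main}.} Let $f$ be \textbf{smooth}, and consider
the smooth function
\begin{equation}
\mathrm{T}f(x)=\int_{\Z}\int_{\R}e^{i\tau|x-\xi|^{2}}\tilde{f}(\tau,\xi)\,
|\tau|^{n-1}\dd\tau\,\dxp. \label{T}
\end{equation}
For $q=1$ the left-hand side of (\ref{par}) is the scalar product
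$(\mathrm{T}f,g)$. As $g$ is arbitrary,
\begin{equation}
f=-\pi^{-n}p\,\mathrm{T}f\quad\text{in }\Hc. \label{inv}
\end{equation}
This is the assertion of the theorem. Indeed, $\partial_{\lambda}$ has the
Fourier multiplier $i\tau$, and convolution with $\mathrm{p.v.}\,1/\lambda$
has the multiplier $-i\pi\operatorname{sgn}\tau$. So the inner integral in
(\ref{T}) is the value at $\lambda=|x-\xi|^{2}$ of
\[
\frac{2\pi}{i^{n-1}}\,\partial_{\lambda}^{n-1}\mathrm{M}f\quad(n\text{ odd}),
\qquad-\frac{2}{i^{n}}\left(\mathrm{p.v.}\frac{1}{\lambda}\right)\ast
\partial_{\lambda}^{n-1}\mathrm{M}f\quad(n\text{ even}).
\]
Since $\partial_{\lambda}^{n-1}\mathrm{M}f=2^{-n}(r^{-1}\partial_{r})^{n-1}
(\mathrm{R}f/r)$, equation (\ref{inv}) is (\ref{odd}) for odd $n$ and
(\ref{even}) for even $n$.

Let $f$ be a \textbf{distribution} supported in $\Hc$. Then $\tilde{f}$ has
polynomial growth in $\tau$, uniformly in $\xi$. The filtered back projection
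$\mathrm{T}f$ is understood, as usual, as the limit of
$\mathrm{T}_{\varepsilon}f$ for $\varepsilon\rightarrow0+$, where
$\mathrm{T}_{\varepsilon}$ is (\ref{T}) with the factor
$e^{-\varepsilon|\tau|}$ inserted. (This is the regularization
$\lambda\pm i\varepsilon$ of \cite{Pa}.) For $g\in C_{0}^{\infty}(\Hc)$,
\begin{equation}
(\mathrm{T}_{\varepsilon}f,g)=\int_{\Z}\int_{\R}e^{-\varepsilon|\tau|}
\tilde{f}\,\overline{\tilde{g}}\,|\tau|^{n-1}\dd\tau\,\dxp
=(f,\mathrm{T}_{\varepsilon}g), \label{sym}
\end{equation}
and $\mathrm{T}_{\varepsilon}g\rightarrow\mathrm{T}g=-\pi^{n}g/p$ in
$C^{\infty}(\Hc)$ because $\tilde{g}$ decreases rapidly. Hence the limit exists
in $\mathcal{D}^{\prime}(\Hc)$ and satisfies (\ref{inv}).

Finally let $f$ be \textbf{square integrable}, and let $G$ be any open set with
$\operatorname{supp}f\subset G\Subset\Hc$. By (\ref{pos}), identity
(\ref{par}) with $q=q_{a}$ gives
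\[
\int_{\Z}\int_{\R}|\tilde{g}|^{2}|\tau|^{n-1}\dd\tau\,\dd S
\leq C\|g\|_{L_{2}}^{2},\qquad g\in C_{0}^{\infty}(G).
\]
By approximation and Fatou's lemma the same bound holds for $f$. Now
(\ref{sym}) and the Cauchy--Schwarz inequality yield
\[
\|\mathrm{T}_{\varepsilon}f-\mathrm{T}f\|_{L_{2}(G)}^{2}\leq C^{\prime}
\int_{\Z}\int_{\R}\bigl(1-e^{-\varepsilon|\tau|}\bigr)^{2}|\tilde{f}|^{2}
|\tau|^{n-1}\dd\tau\,\dd S,
\]
and the right-hand side tends to zero by dominated convergence.
$\blacktriangleright$

\begin{thebibliography}{99}

\bibitem{Ar}V. I. Arnold, On the Newtonian potential of hyperbolic layers,
\textit{Selecta Math. Soviet.} \textbf{4} (1985), 103--106.

\bibitem{Be}G. Beylkin, The inversion problem and applications of the
generalized Radon transform, \textit{Comm. Pure Appl. Math.} \textbf{37}
(1984), 579--599.

\bibitem{FHR}D. Finch, M. Haltmeier and Rakesh, Inversion of spherical means
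and the wave equation in even dimensions, \textit{SIAM J. Appl. Math.}
\textbf{68} (2007), 392--412.

\bibitem{FPR}D. Finch, S. K. Patch and Rakesh, Determining a function from its
mean values over a family of spheres, \textit{SIAM J. Math. Anal.} \textbf{35}
(2004), 1213--1240.

\bibitem{Ga}L. G\aa rding, An inequality for hyperbolic polynomials,
\textit{J. Math. Mech.} \textbf{8} (1959), 957--965.

\bibitem{Ha}M. Haltmeier, Universal inversion formulas for recovering a
function from spherical means, \textit{SIAM J. Math. Anal.} \textbf{46}
(2014), 214--232.

\bibitem{Ho}L. H\"{o}rmander, \textit{The Analysis of Linear Partial
Differential Operators I}, Springer, 1983.

\bibitem{K}L. Kunyansky, Explicit inversion formulae for the spherical mean
Radon transform, \textit{Inverse Problems} \textbf{23} (2007), 373--383.

\bibitem{Na}F. Natterer, Photo-acoustic inversion in convex domains,
\textit{Inverse Probl. Imaging} \textbf{6} (2012), 315--320.

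\bibitem{Ng}L. V. Nguyen, Inverting spherical Radon transform by a closed-form
formula: a microlocal analytic point of view, arXiv:1307.2634.

\bibitem{Pa}V. P. Palamodov, A uniform reconstruction formula in integral
geometry, \textit{Inverse Problems} \textbf{28} (2012), 065014;
arXiv:1111.6514.

\bibitem{P}V. P. Palamodov, Time reversal in photoacoustic tomography and
levitation in a cavity, \textit{Inverse Problems} \textbf{30} (2014), 125006;
arXiv:1405.6283. Section and theorem numbers refer to the arXiv version.

\bibitem{Pb}V. P. Palamodov, \textit{Reconstruction from Integral Data}, CRC
Press, 2016.

\bibitem{Ru}B. Rubin, Spherical means in odd dimensions and EPD equations,
arXiv:0711.1897.

\bibitem{Wi}E. Wigner, On the quantum correction for thermodynamic
equilibrium, \textit{Phys. Rev.} \textbf{40} (1932), 749--759.

\bibitem{XW}M. Xu and L. V. Wang, Universal back-projection algorithm for
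photoacoustic computed tomography, \textit{Phys. Rev. E} \textbf{71} (2005),
016706.

\end{thebibliography}

\end{document}
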